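\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mods}[1]{\: (\mathrm{mod} \: #1)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Exceptional characters and non-vanishing]{A short proof of a theorem on exceptional characters and non-vanishing of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of \v{C}ech and Matom\"aki on central values of Dirichlet $L$-functions in the presence of an exceptional character $\psi$ modulo $D$. The theorem follows from the bound $L(1,\psi)\gg 1/\log D$, which has been known since the recent exclusion of Landau--Siegel zeros. We prove this bound in a simpler way, by examining a single value of an exponential polynomial. No determinant, auxiliary prime or zero estimate in several variables is needed.
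\end{abstract}

\maketitle

\section{Introduction}

It is expected that no Dirichlet $L$-function vanishes at $s=1/2$. For the characters to a large prime modulus $q$, mollifiers confirm this for a positive proportion: Iwaniec and Sarnak~\cite{IS} reached $1/3-\varepsilon$, and Khan, Mili\'cevi\'c and Ngo~\cite{KMN} reached $5/13-\varepsilon$.

Bui, Pratt and Zaharescu~\cite{BPZ} studied the question under the hypothesis that $L(1,\psi)$ is very small for a quadratic character $\psi$, and arrived at the proportion $1/2-o(1)$. \v{C}ech and Matom\"aki~\cite{CM} raised this to $1-o(1)$. In this note we give a short proof of their result, whose qualitative form is as follows.

\begin{cor}\label{cor:main}
Fix $\varepsilon>0$ and $C>300$. Suppose that the primitive quadratic character $\psi$ attached to a squarefree fundamental discriminant $D>1$ satisfies
\begin{equation}\label{eq:exceptional}
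L(1,\psi)\ll(\log D)^{-25-\varepsilon}.
\end{equation}
Then, for primes $q\in[D^{300},D^C]$, all but $o(\varphi(q))$ characters $\chi\mods q$ have $L(1/2,\chi)\neq0$.
\end{cor}

The main theorem of~\cite{CM} is a quantitative statement, in which nothing is assumed about $L(1,\psi)$.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$ and $C>300$, and let $\psi$ be the primitive quadratic character attached to a squarefree fundamental discriminant $D>1$. For every prime $q\in[D^{300},D^C]$ and every $\delta>0$,
\begin{multline}\label{eq:main}
\frac1{\varphi(q)}\sum_{\chi\mods q}\mathbf 1_{|L(1/2,\chi)|\ge\delta^{3/2}(\log q)^{-9/2}}\\
=1+O\left(\delta^{-2}L(1,\psi)(\log q)^{25+\varepsilon}+\frac{\delta^{-2}}{(\log q)^{1-\varepsilon}}+\delta\right).
\end{multline}
\end{theorem}

For Corollary~\ref{cor:main} we may suppose that $\varepsilon\le1$. Using~\eqref{eq:main} with $\varepsilon/2$ for $\varepsilon$ and with $\delta=(\log q)^{-\varepsilon/6}$, we then find that the proportion of vanishing central values is $O((\log q)^{-\varepsilon/6})$.

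We obtain Theorem~\ref{thm:main} by proving from first principles that
\begin{equation}\label{eq:L1}
L(1,\psi)\gg\frac1{\log D}.
\end{equation}
This bound is not new. It follows from the exclusion of Landau--Siegel zeros by OpenAI~\cite{OpenAI}, and Granville~\cite[Corollary 3]{Granville} has an elementary proof with the constant $1/5-o(1)$. Our contribution is a simpler proof, with a smaller constant.

\begin{remark}
By~\eqref{eq:L1}, the error term in~\eqref{eq:main} is never small, and~\eqref{eq:exceptional}, with any given implied constant, holds for only finitely many $D$. So Theorem~\ref{thm:main} is true exactly as stated, but it does not produce non-zero central values. The proof gives~\eqref{eq:main} with an absolute implied constant, for all $q\ge D$, and with $1$ in place of the exponent $25+\varepsilon$.
\end{remark}

The bound~\eqref{eq:L1} comes from the following supply of split primes, which is established in Section~\ref{sec:prop}.

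\begin{prop}\label{prop:split}
Let $D$ and $\psi$ be as in Theorem~\ref{thm:main}. If $D$ exceeds a suitable absolute constant, then
\[
\sum_{\substack{D^2<p\le D^{14}\\ \psi(p)=1}}\frac1p\ge\frac1{30}.
\]
\end{prop}

From now on implied constants are absolute, and $p$ is a prime. The only analytic results that we quote are Dirichlet's theorem that $L(1,\psi)>0$, which handles bounded $D$, and the estimates of Chebyshev and Mertens,
\begin{equation}\label{eq:CM}
\sum_{p\le x}\log p\ll x,\qquad\sum_{p\le x}\frac{\log p}p=\log x+O(1)\qquad(x\ge1);
\end{equation}
see~\cite[Chapters 2 and 4]{MV}.

\section{The work of \v{C}ech and Matom\"aki, OpenAI and others}

This section compares the methods, and is not used in the proofs.

The argument in~\cite{CM} has two deep inputs. One is the mean square estimate~\cite[Proposition 4.1]{BPZ}, whose proof uses the delta method and Voronoi summation. The other is the equidistribution of root numbers, which rests on Deligne's bound for hyper-Kloosterman sums.

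The route through~\eqref{eq:L1} is much shorter. Its basic idea, due to OpenAI~\cite{OpenAI}, is that modulo a prime with $\psi(p)=-1$ the $p$-th power map is a non-trivial conjugation. Hence $(x^p-z)^h$ is divisible by $p^h$ when $x$ and $z$ are suitable conjugates, and too many such primes would make a certain non-zero determinant too divisible for its size. The original argument takes place in a biquadratic field and needs an interpolation lemma. Kerr~\cite{Kerr} replaced the determinant by a pigeonhole argument, and the interpolation lemma by a zero estimate of Masser.

The simplest proof known to us is the one in~\cite[Section 4]{Granville}. It builds on work of Green, van Dijk, Pollack, Barreto and others, for which we rely on the accounts in~\cite{Granville} and~\cite{Guo}. One forms the matrix of the derivatives $\partial_x^k(x^iz^j)$ at points $(\alpha,\overline\alpha)$ with $\alpha\in\mathbb Z[\sqrt D]$, the rows being indexed by the pairs $(i,j)$ in a triangle. The rows are shown to be independent by reducing modulo an auxiliary inert prime $\ell$, substituting $z=x^\ell$ and counting zeros with multiplicity. For each inert $p$, row operations then extract a power of $p$ from a maximal minor, and these powers are compared with the size of the minor. Guo~\cite[Section 3]{Guo} combines the same independence argument with Kerr's counting.

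Each of these proofs has to show that a polynomial in two or three variables cannot vanish on a given configuration of points. We avoid this step. In effect we take one linear combination of the columns and look only at its first non-zero entry. The entries are ordered by a logarithmic weight, which lets the range of primes move with the position of that entry. A crude bound for this position is then enough, and the basic fact about linear recurrences in one variable provides it.

Our Lemma~\ref{lem:frob} is the divisibility used in the papers above, restated for a difference operator, with polynomial coefficients in the role of the derivatives. Building an auxiliary function by pigeonholing and studying its first non-zero value is the classical method of Siegel, Gelfond and Schneider. Giving up range in one variable to gain range in another is modelled on Baker's extrapolation; see~\cite[Chapter 2]{Baker}.

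\section{Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:split}}

We first deduce~\eqref{eq:L1}. This step is standard; compare~\cite[formula (2.2)]{BPZ} and~\cite[proof of Corollary 3]{Granville}. Let $t\ge D$ and $y=\sqrt{Dt}$. A sum of $\psi$ over an interval is at most $D$ in absolute value, so $\sum_{d\le y}\psi(d)/d=L(1,\psi)+O(D/y)$, and
\begin{align*}
\sum_{n\le t}(1*\psi)(n)&=\sum_{d\le y}\psi(d)\left\lfloor\frac td\right\rfloor+\sum_{e\le t/y}\ \sum_{y<d\le t/e}\psi(d)\\
&=tL(1,\psi)+O\left(y+\frac{Dt}y\right)=tL(1,\psi)+O\big(\sqrt{Dt}\big).
\end{align*}
Partial summation gives
\[
\sum_{D^2<n\le D^{14}}\frac{(1*\psi)(n)}n=12L(1,\psi)\log D+O(D^{-1/2}).
\]
The function $1*\psi$ is non-negative, and equals $2$ at primes with $\psi(p)=1$. For large $D$ the left side is therefore at least $1/15$ by Proposition~\ref{prop:split}, and~\eqref{eq:L1} follows. For the finitely many other $D$ it follows from $L(1,\psi)>0$.

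Considering the cases $\delta\ge1$ and $\delta<1$ separately, we now see that
\[
\delta^{-2}L(1,\psi)(\log q)^{25+\varepsilon}+\delta\ge\min\{1,\ L(1,\psi)\log D\}\gg1 .
\]
Since the left side of~\eqref{eq:main} lies in $[0,1]$, this proves Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:split}}\label{sec:prop}

Throughout this section $D$ is large. Let $\cO=\mathbb Z[\sqrt D]$, and for $\xi=a+b\sqrt D\in\cO$ put $\overline\xi=a-b\sqrt D$ and $\|\xi\|=|a|+|b|\sqrt D$. This norm is subadditive and submultiplicative. The set
\[
\cA=\{u+v\sqrt D:\ u,v\in\mathbb Z,\ 1\le u,v\le D^4\}
\]
consists of $D^8$ distinct non-zero numbers $\alpha$, each with $\|\alpha\|=\|\overline\alpha\|\le W:=2D^{9/2}$. Let $\cE$ be the additive group of functions
\begin{equation}\label{eq:F}
F(m,n)=\sum_{\alpha\in\cA}P_\alpha(m)\,\alpha^m\,\overline\alpha^{\,n},\qquad P_\alpha\in\cO[X],
\end{equation}
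of the integers $m\ge1$ and $n\ge0$. Every inert prime imposes congruences on these functions.

\begin{lemma}\label{lem:frob}
Let $F\in\cE$, and let $p$ be an odd prime with $\psi(p)=-1$. For integers $h,n\ge0$ and $m>hp$,
\[
\sum_{k=0}^h(-1)^k\binom hkF(m-kp,n+k)\in p^h\cO .
\]
\end{lemma}

\begin{proof}
For $\alpha=u+v\sqrt D$, Fermat's theorem and Euler's criterion give
\[
\alpha^p\equiv u^p+v^pD^{(p-1)/2}\sqrt D\equiv\overline\alpha\pmod{p\cO}.
\]
The operator $(\Delta F)(m,n)=F(m+p,n)-F(m,n+1)$ replaces $P_\alpha(X)$ in~\eqref{eq:F} by $\alpha^pP_\alpha(X+p)-\overline\alpha P_\alpha(X)$, which lies in $p\cO[X]$. Thus $\Delta\cE\subseteq p\cE$, and so $\Delta^h\cE\subseteq p^h\cE$. The sum in the lemma is $(\Delta^hF)(m-hp,n)$.
\end{proof}

We shall find $F$ and $(m,n)$ for which only the term $k=0$ survives. Call $F$ \emph{admissible} if it is given by~\eqref{eq:F} with polynomials $P_\alpha\in\mathbb Z[X]$ of degree less than $D^6$, whose coefficients are at most $2^{D^7}$ in absolute value. There are $D^{14}$ coefficients in all. Hence, for admissible $F$, $m\le D^{14}$ and $n<D^6$,
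\begin{equation}\label{eq:size}
\|F(m,n)\|\le D^{14}\cdot2^{D^7}\cdot(D^{14})^{D^6}\cdot W^{m+D^6}\le3^{D^7}W^m .
\end{equation}

\begin{lemma}\label{lem:aux}
There is an admissible $F$ such that
\begin{enumerate}
\item[(i)] $F(m,n)=0$ whenever $1\le m\le D^7$ and $0\le n<D^6$;
\item[(ii)] $F(m,0)\ne0$ for some $1\le m\le D^{14}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $2^{D^{21}}$ ways of choosing all the coefficients in $\{1,\dots,2^{D^7}\}$. By~\eqref{eq:size}, each of the $D^{13}$ values in (i) has $\exp(O(D^7\log D))$ possibilities, so the list of these values has $\exp(O(D^{20}\log D))<2^{D^{21}}$ possibilities. Two choices therefore give the same list. Their difference is an admissible $F$ which satisfies (i) and has $P_\beta\ne0$ for some $\beta\in\cA$.

Property (ii) is now the usual fact about a linear recurrence of order $D^{14}$, and we recall its proof. Let $S$ be the shift $m\mapsto m+1$ on sequences. The operator $S-\gamma$ sends $P(m)\alpha^m$ to $(\alpha P(m+1)-\gamma P(m))\alpha^m$. It preserves the degree of $P$ if $\gamma\ne\alpha$. If $\gamma=\alpha$, it kills constants and lowers any positive degree by exactly one. Hence
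\[
(S-\beta)^{\deg P_\beta}\prod_{\alpha\in\cA\setminus\{\beta\}}(S-\alpha)^{D^6}
\]
sends $F(m,0)$ to $c\beta^m$ with $c\ne0$. This operator has degree less than $D^{14}$ in $S$, so the non-zero number $c\beta$ is a linear combination of $F(1,0),\dots,F(D^{14},0)$.
\end{proof}

Take $F$ from Lemma~\ref{lem:aux}. Among all pairs with $F(m,n)\ne0$, fix one for which
\[
w(m,n):=n+D^5\log m
\]
is least. This is possible because only finitely many pairs have weight below a given bound. By (ii) we have $w(m,n)\le14D^5\log D$, so $m\le D^{14}$ and $n<D^6$. Then (i) forces $m>D^7$, and~\eqref{eq:size} gives
\begin{equation}\label{eq:upper}
\|F(m,n)\|\le(3W)^m .
\end{equation}

Let $I=(m/D^5,m]$. Since $I\subseteq(D^2,D^{14}]$, no prime in $I$ divides $2D$. For $p\in I$ put $h_p=\lceil m/p\rceil-1$, so that $h_pp<m$. If $1\le k\le h_p$, then
\[
w(m-kp,n+k)-w(m,n)=k+D^5\log\left(1-\frac{kp}m\right)\le k\left(1-\frac{D^5p}m\right)<0,
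\]
and so $F(m-kp,n+k)=0$ by minimality. Lemma~\ref{lem:frob} now shows that $F(m,n)\in p^{h_p}\cO$ for every $p\in I$ with $\psi(p)=-1$. If we write $F(m,n)=a+b\sqrt D$, the product of these prime powers divides both $a$ and $b$, which are not both zero. By~\eqref{eq:upper},
\[
\sum_{\substack{p\in I\\ \psi(p)=-1}}\left(\frac mp-1\right)\log p\le\sum_{\substack{p\in I\\ \psi(p)=-1}}h_p\log p\le m\log(3W).
\]
Dividing by $m$ and using the first estimate in~\eqref{eq:CM}, we obtain
\[
\sum_{\substack{p\in I\\ \psi(p)=-1}}\frac{\log p}p\le\frac92\log D+O(1).
\]
By the second estimate in~\eqref{eq:CM}, the same sum over all $p\in I$ is $5\log D+O(1)$. Therefore
\[
\sum_{\substack{D^2<p\le D^{14}\\ \psi(p)=1}}\frac1p\ge\frac1{14\log D}\sum_{\substack{p\in I\\ \psi(p)=1}}\frac{\log p}p\ge\frac1{28}-O\left(\frac1{\log D}\right),
\]
which is at least $1/30$ for large $D$. This proves Proposition~\ref{prop:split}. \qed

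\end{document}
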